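\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hd}{\widehat\delta}

\begin{document}

\title{Minimax Geometric Inference:\\ The Distance to a Measure and Its Persistence Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distance to a measure (DTM) with mass $m=k/n$ is usually estimated by averaging powers of the distances to the $k$ nearest of $n$ observations. Chazal, Massart and Michel (2016) bounded the error of this estimator, but their minimax lower bounds leave a gap between the regimes of bounded $k$ and of $k$ proportional to $n$. We close this gap for every $k$, and for H\"older classes we show that the empirical DTM attains the exact asymptotic minimax constant. We then find the minimax rates, including logarithms, for the DTM in the supremum norm and for its persistence diagram in the bottleneck distance, over $(a,b)$-standard measures and for all $k\le n/10$. These rates can be slower than $n^{-1/2}$ even when $m$ is fixed. For the quadratic DTM and connected supports, there is a phase transition at $b=2$.
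\end{abstract}

\noindent{\em Keywords:} distance to a measure, minimax risk, nearest neighbors, persistent homology.

\section{Introduction}

Suppose that a distribution puts mass $k/n$ at the origin and the rest on the unit sphere. A sample of size $n$ contains about $k$ copies of the origin, but it often falls short by about $\sqrt k$. When it does, the root mean square distance from the origin to its $k$ nearest neighbors is of order $k^{-1/4}$, while the population value is zero. One would like to know whether errors of this kind are a defect of the estimator or are unavoidable.

The quantity in this example is the {\em distance to a measure} (DTM) of Chazal, Cohen-Steiner and M\'erigot \cite{ccm}. Let $P$ be a distribution on $\R^d$ and let $Q_x$ be the quantile function of $\|X-x\|$, where $X\sim P$. For a mass $m\in(0,1]$ and a power $r\ge1$, the DTM is
\begin{equation}\label{eq:dtm}
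\delta_P(x)=\left(\frac1m\int_0^m Q_x(u)^r\,du\right)^{1/r}.
\end{equation}
It is a standard tool for recovering geometry and topology from data with outliers. Its usual estimator is $\hd=\delta_{P_n}$, where $P_n$ is the empirical measure and $m=k/n$.

Chazal et al.\ \cite{cflmrw} found the limiting distribution of $\hd^{\,2}$ for fixed $P$ and $m$. In applications $m$ is small, since it sets the resolution at which the support is seen. This regime was studied by Chazal, Massart and Michel \cite{cmm}. They showed that if $Q_x^r$ has modulus of continuity $\omega$, then the expected error of $\hd^{\,r}(x)$ is at most of order $\omega(k/n)/\sqrt k$. They also gave uniform upper bounds. Their minimax lower bounds match the pointwise rate when $k$ is bounded or proportional to $n$. For the values in between, which are the ones used in practice, they leave open whether a better estimator exists.

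The same question arises for persistence diagrams. For the diagram of the support of an $(a,b)$-standard measure, Chazal, Glisse, Labru\`ere and Michel \cite{cglm} obtained the rate $(\log n/n)^{1/b}$ and proved it optimal up to the logarithm. We know of no minimax result for the diagram of the DTM.

We answer both questions. Our results are as follows.
\begin{enumerate}
\item The pointwise minimax risk is of order $\omega(k/n)/\sqrt k$ for every $1\le k\le n$, with universal constants (Theorem \ref{thm:point}).
\item For $\omega(u)=Au^\gamma$ and $1\ll k\ll n$, we compute the exact constant and show that $\hd$ attains it (Theorem \ref{thm:exact}).
\item We find the minimax rates in the supremum norm and in the bottleneck distance over $(a,b)$-standard measures, with and without connectedness. The empirical DTM attains them without knowledge of the class (Theorems \ref{thm:upper} and \ref{thm:lower}).
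\item The same rates bound from below the size of any uniformly valid confidence set for the diagram (Corollary \ref{cor:conf}).
\end{enumerate}

{\em Notation.} We write $B(x,t)$ and $B^\circ(x,t)$ for closed and open balls, $S$ for the support of $P$, and $d_S$ for the distance function to $S$. Throughout, $X_1,\dots,X_n$ are independent draws from $P$, $k$ is an integer and $m=k/n$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $b$, $r$ and $d$.

\section{Background}

This section collects the definitions and the published results that we need.

\subsection{The Distance to a Measure}

Let $G_x(t)=P(B(x,t))$, so that $Q_x(u)=\inf\{t: G_x(t)\ge u\}$. Since $Q_x(u)>t$ if and only if $u>G_x(t)$, Fubini's theorem gives
\begin{equation}\label{eq:layer}
\delta_P(x)^r=\int_0^\infty\Bigl(1-\frac{G_x(t)}{m}\Bigr)_+\,d(t^r).
\end{equation}
This passage from quantiles to distribution functions is used in \cite{cflmrw,cmm}. It implies that, for all $t>0$,
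\begin{equation}\label{eq:below}
\delta_P(x)\ge t\,\Bigl(1-\frac{P(B^\circ(x,t))}{m}\Bigr)_+^{1/r}.
\end{equation}

For $a,b>0$, let $\mathcal S(a,b)$ be the class of compactly supported distributions that are {\em $(a,b)$-standard}, meaning that
$$
P(B(y,t))\ge\min\{1,at^b\}\qquad\text{for all } y\in S,\ t>0.
$$
For $b\ge1$, let $\mathcal C(a,b)$ be the subclass whose supports are connected. The natural length scale is
$$
h=(m/a)^{1/b}.
$$
Applying the definition at a point of $S$ nearest to $x$, we get, for $P\in\mathcal S(a,b)$,
\begin{equation}\label{eq:range}
d_S(x)\le Q_x(u)\le d_S(x)+(u/a)^{1/b},\qquad\text{and so}\qquad 0\le\delta_P-d_S\le h .
\end{equation}

\subsection{Persistence Diagrams}

The functions $d_S$ and $\delta_P$ are continuous and tend to infinity at infinity. For such a function $f$, let $D(f)$ be the persistence diagram of its sublevel sets, over a fixed field. We write $W_\infty$ for the bottleneck distance, maximized over homological degrees. For $s<t$, let $\beta^f_\ell(s,t)$ be the rank of the map $H_\ell(\{f\le s\})\to H_\ell(\{f\le t\})$. In particular, $\beta_0^f(s,t)$ counts the path components of $\{f\le t\}$ that meet $\{f\le s\}$.

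We use two facts from \cite{ceh,cdgo}. The first is the stability theorem,
\begin{equation}\label{eq:stab}
W_\infty(D(f),D(g))\le\|f-g\|_\infty .
\end{equation}
The second is that $\beta_\ell^f(s,t)$ is at least the number of degree $\ell$ points of $D(f)$ with birth $<s$ and death $>t$, and at most the number with birth $\le s$ and death $\ge t$. A matching of cost less than $\epsilon$ cannot send a point of lifetime greater than $2\epsilon$ to the diagonal. Hence
\begin{equation}\label{eq:rank}
W_\infty(D(f),D(g))<\epsilon\ \text{ and }\ t-s>2\epsilon
\quad\Longrightarrow\quad
\beta^f_\ell(s,t)\le\beta^g_\ell(s+\epsilon,t-\epsilon).
\end{equation}

\subsection{Two Probabilistic Tools}

Closed balls in $\R^d$ have VC dimension $d+1$. The theorem of Li, Long and Srinivasan \cite{lls}, in the form given by Har-Peled and Sharir \cite{hs}, therefore yields the following.

\begin{lemma}[Relative Approximation]\label{lem:lls}
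There is a universal constant $C_0$ with the following property. Let $\epsilon,p\in(0,1)$ and $u>0$, and suppose that $n\epsilon^2p\ge C_0\{(d+1)\log(e/p)+u\}$. Then, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:rel}
|P_n(B)-P(B)|\le\epsilon\max\{p,P(B)\}\qquad\text{for all closed balls } B.
\end{equation}
\end{lemma}

The lower bounds use the classical method of Le Cam and Ingster, which tests one distribution against a mixture; see \cite{tsy}.

\begin{lemma}[Testing Against a Mixture]\label{lem:lecam}
Let $dP_j=(1+g_j)\,dP_0$, $j=1,\dots,N$, be distributions such that $g_ig_j=0$ for $i\ne j$. Suppose that $\chi_j^2=\int g_j^2\,dP_0$ satisfies $n\chi_j^2\le\log(N+1)$ for all $j$. Then $P_0^n$ and $\bar P=N^{-1}\sum_{j\ge1} P_j^n$ are at total variation distance at most $1/2$. Consequently, if a parameter $T$ satisfies $\rho(T(P_0),T(P_j))\ge\Delta$ for all $j\ge1$, in some pseudometric $\rho$, then every estimator $\widehat T$ satisfies
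$$
\max_{0\le j\le N}\E_{P_j}\,\rho(\widehat T,T(P_j))\ge\Delta/8 .
$$
\end{lemma}

\begin{proof}
We have $\int(1+g_i)(1+g_j)\,dP_0=1$ for $i\neq j$. So the $\chi^2$ divergence of $\bar P$ from $P_0^n$ is $N^{-2}\sum_j\{(1+\chi_j^2)^n-1\}\le1$, which gives the first claim. Let $E=\{\rho(\widehat T,T(P_0))\ge\Delta/2\}$. Then $P_0^n(E)+\bar P(E^c)\ge1/2$. On $E^c$ we have $\rho(\widehat T,T(P_j))\ge\Delta/2$ for every $j\ge1$. The second claim follows.
\end{proof}

\section{The Pointwise Minimax Risk}

In this section we settle the question left open in \cite{cmm}. Fix $x\in\R^d$. Let $F$ be the distribution function of $Z=\|X-x\|^r$, and let $\widehat F$ be its empirical version. Put $T(P)=\delta_P(x)^r$ and $T_n=\hd(x)^r$. Let $\omega:[0,1]\to[0,\infty)$ be continuous, nondecreasing and concave, with $\omega(0)=0$. Define
$$
\mathcal P_\omega=\bigl\{P:\ F^{-1}(v)-F^{-1}(u)\le\omega(v-u)\ \text{ for all } 0<u<v\le1\bigr\},
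\qquad
\mathcal R_\omega=\inf_{\widehat T}\sup_{P\in\mathcal P_\omega}\E|\widehat T-T(P)| .
$$
We start with the decomposition of the error used in \cite{cflmrw,cmm}. We include a proof because we need the remainder separately.

\begin{lemma}[Linearization]\label{lem:lin}
Let $P\in\mathcal P_\omega$, $q=F^{-1}(m)$ and $Y_i=(q-Z_i)_+$. Then $T_n-T=U_n+V_n$, where
$$
U_n=-\frac1k\sum_{i=1}^n(Y_i-\E Y_i),\qquad \E|V_n|\le\frac{14\,\omega(m/\sqrt k)}{\sqrt k}.
$$
Moreover, $0\le Y_i\le\omega(m)$ almost surely and $\E Y_i^2\le\int_0^m\omega(u)^2du$.
\end{lemma}

\begin{proof}
By \eqref{eq:layer},
$$
T_n-T=\frac1m\int_0^q(F-\widehat F)\,dt+\int_0^q\Bigl(\frac{\widehat F}{m}-1\Bigr)_+dt+\int_q^\infty\Bigl(1-\frac{\widehat F}{m}\Bigr)_+dt .
$$
The first term is $U_n$. Let $V_n$ be the sum of the other two, and let $v(t)$ be the expectation of its integrand at $t$. Note that $v(t)=0$ if $F(t)\in\{0,1\}$.

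Put $M=n\widehat F(t)$, $\lambda=k^{-1/2}$ and $y=\lambda|nF(t)-k|$. We use $z_+\le e^{\lambda z}/\lambda$ and $\E e^{sM}\le\exp\{nF(t)(e^s-1)\}$. If $t<q$, then $nF(t)=k-y\sqrt k$. Since $\lambda\le e^\lambda-1\le\lambda+\lambda^2$, we get $\E(M-k)_+\le\sqrt k\,e^{1-y}$. If $t\ge q$, then $nF(t)=k+y\sqrt k$. Since $1-e^{-\lambda}\ge\lambda-\lambda^2/2\ge\lambda/2$, we get $\E(k-M)_+\le\sqrt k\,e^{(1-y)/2}$. In both cases $v(t)\le k^{-1/2}e^{1-y/2}$.

If $t<t'$ and $0<F(t)\le F(t')<1$, then $t'-t\le F^{-1}(w)-F^{-1}(F(t))$ for all $w\in(F(t'),1]$. Hence $t'-t\le\omega(F(t')-F(t))$. It follows that the set of $t$ with $0<F(t)<1$ and $j\le y<j+1$ has length at most $2\omega(m/\sqrt k)$. The bound on $V_n$ follows because $2\sum_{j\ge0}e^{1-j/2}<14$.

Finally, $Y_i$ has the law of $(F^{-1}(m)-F^{-1}(\xi))_+\le\omega((m-\xi)_+)$, where $\xi$ is uniform on $(0,1)$.
\end{proof}

\begin{theorem}[Pointwise Minimax Rate]\label{thm:point}
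For all $1\le k\le n$,
$$
\frac{\omega(k/n)}{100\sqrt k}\ \le\ \mathcal R_\omega\ \le\ \sup_{P\in\mathcal P_\omega}\E|T_n-T(P)|\ \le\ \frac{15\,\omega(k/n)}{\sqrt k}.
$$
\end{theorem}

\begin{proof}
The upper bound is due to \cite{cmm}, up to the constant. It follows from Lemma \ref{lem:lin}, since $\E U_n^2\le\omega(m)^2/k$.

For the lower bound we may assume that $\omega(m)>0$. Any law for $Z$ can be realized by placing $X$ on a ray from $x$. Put $H=\omega(m)/2$, $\epsilon=(2k)^{-1/2}$, $m_0=m/2$ and $m_1=(1+\epsilon)m/2$. Under $P_i$, let $Z$ be uniform on $[0,H]$ with probability $m_i$, and equal to $H$ otherwise. Then $F^{-1}(u)=H\min\{u/m_i,1\}$. Its increment over an interval of length $s$ is at most $\omega(m)\min\{s/m,1\}\le\omega(s)$. So $P_0,P_1\in\mathcal P_\omega$.

We have $T(P_i)=H\{1-m_i/(2m)\}$, and these two values differ by $H\epsilon/4$. Also
$$
n\chi_1^2=\frac{n(m_1-m_0)^2}{m_0(1-m_0)}\le k\epsilon^2=\frac12<\log2 .
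$$
Lemma \ref{lem:lecam} with $N=1$ gives $\mathcal R_\omega\ge H\epsilon/32\ge\omega(m)/(100\sqrt k)$.
\end{proof}

In the intermediate regime, the empirical DTM cannot be improved even by a constant factor.

\begin{theorem}[Exact Constant]\label{thm:exact}
Let $\omega(u)=Au^\gamma$ with $A>0$ and $0<\gamma\le1$. Suppose that $k\to\infty$ and $k/n\to0$. Then both $\mathcal R_\omega$ and $\sup_{P\in\mathcal P_\omega}\E|T_n-T(P)|$ are equal to
$$
(1+o(1))\,\sqrt{\frac{2}{\pi(2\gamma+1)}}\ \frac{A\,(k/n)^\gamma}{\sqrt k}.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lin}, $U_n$ is a sum of independent centered terms bounded by $\omega(m)/k$, and its variance is $\sigma^2\le\omega(m)^2/\{(2\gamma+1)k\}$. The $L^1$ Berry--Esseen inequality \cite{cgs} says that the $W_1$ distance between such a sum and $N(0,\sigma^2)$ is at most a universal constant times the bound on the terms. So $\E|U_n|\le\sigma\sqrt{2/\pi}+C\omega(m)/k$. Also $\E|V_n|\le14\,\omega(m)k^{-(1+\gamma)/2}$. This proves the upper bound.

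For the lower bound, fix $\zeta\in(0,1)$ and put $H=(1-\zeta)Am^\gamma$. For $\vartheta\in\R$ let $\tau=\vartheta/\sqrt k$. Under $P_\vartheta$, let $Z=H(1-\xi^\gamma)$, where $\xi$ has density $m(1+\tau s^\gamma)$ at $s\in(0,1]$ and has its remaining mass at $0$. Then $F^{-1}(u)=H(1-s(u)^\gamma)$. Here $s(u)$ is nonincreasing, is Lipschitz with constant $1/\{m(1-|\tau|)\}$, and vanishes for $u\ge m(1+|\tau|)$. Since $|s^\gamma-s'^\gamma|\le|s-s'|^\gamma$, we have $P_\vartheta\in\mathcal P_\omega$ for each fixed $\vartheta$ and all large $n$.

The same properties of $s(u)$ give $\int_m^1s(u)^\gamma du=O(m|\tau|^{1+\gamma})$. Therefore
$$
T(P_\vartheta)=H-\frac Hm\,\E\xi^\gamma+O(H|\tau|^{1+\gamma})
=T(P_0)-\frac{H}{\sqrt k}\Bigl(\frac{\vartheta}{2\gamma+1}+o(1)\Bigr).
$$
Next, $dP_\vartheta/dP_0=1+\tau g$, where $g=\xi^\gamma$ if $\xi>0$ and $g=-m/\{(\gamma+1)(1-m)\}$ if $\xi=0$. Under $P_0$ the function $g$ is bounded and centered, and $(n/k)\E g^2\to I=1/(2\gamma+1)$. Since $\tau\to0$, a Taylor expansion and Lindeberg's theorem show that the log likelihood ratio of the sample is $\vartheta\Lambda_n-\vartheta^2I/2+o_P(1)$, where $\Lambda_n$ converges in law to $N(0,I)$.

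The H\'ajek--Le Cam theorem \cite[Theorem 3.11.5]{vw} now applies. It states that, in such a sequence of experiments, a rescaled parameter with derivative $\dot T$ in $\vartheta$ has asymptotic minimax absolute error at least $\E|N(0,\dot T^2/I)|$. For the parameter $\sqrt k\,T/H$ we have $\dot T=-I$. So $\liminf\sqrt k\,\mathcal R_\omega/H\ge\sqrt{2I/\pi}$. Let $\zeta\to0$.
\end{proof}

\section{The Uniform Error of the Empirical DTM}

By \eqref{eq:stab}, topological inference requires control of $\delta_P$ itself, rather than $\delta_P^r$, and at all points at once. The rate then depends on the class through the exponent
\begin{equation}\label{eq:theta}
\theta=\frac1r\quad\text{for }\mathcal S(a,b),\qquad\qquad
\theta=\min\Bigl\{1,\ \frac1r+\frac1b\Bigr\}\quad\text{for }\mathcal C(a,b).
\end{equation}
Put $L=\log(en/k)$ and
\begin{equation}\label{eq:rate}
\psi_{n,k}=
\begin{cases}
\displaystyle\Bigl(\frac{k}{an}\Bigr)^{1/b}\Bigl(\frac Lk\Bigr)^{\theta/2}, & k\ge L,\\[2ex]
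\displaystyle\Bigl(\frac{L}{an}\Bigr)^{1/b}, & k<L.
\end{cases}
\end{equation}
The exponent $\theta$ comes from the following deterministic lemma.

\begin{lemma}[Stability Under Relative Errors]\label{lem:det}
Let $P$ belong to $\mathcal S(a,b)$ or to $\mathcal C(a,b)$, and let $\theta$ be the corresponding exponent. Let $m\le1/2$ and $\epsilon\le1/2$. Suppose that the sample lies in $S$ and that \eqref{eq:rel} holds with $p=m$. Then $\|\hd-\delta_P\|_\infty\le Ch\epsilon^\theta$, where $C$ depends only on $b$ and $r$.
\end{lemma}

\begin{proof}
Fix $x$, and write $\delta=\delta_P(x)$, $\hd=\hd(x)$ and $G=G_x$. Let $\widehat G$ be the empirical version of $G$. Put
$$
\rho_0=d_S(x),\qquad \rho_1=Q_x(m(1+2\epsilon)),\qquad w=\rho_1-\rho_0 .
$$
By \eqref{eq:range}, $w\le2^{1/b}h$.

We compare the integrands in \eqref{eq:layer} for $P$ and $P_n$. For $t<\rho_0$ both equal one. For $t\ge\rho_1$ both vanish, because $\widehat G(t)\ge(1-\epsilon)(1+2\epsilon)m\ge m$. In between they differ by at most $\epsilon$. Indeed, either $G(t)\le m$ and $|\widehat G(t)-G(t)|\le\epsilon m$, or $G(t)>m$ and $\widehat G(t)\ge(1-\epsilon)m$. Thus
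\begin{equation}\label{eq:power}
|\hd^{\,r}-\delta^r|\le\epsilon(\rho_1^r-\rho_0^r).
\end{equation}
Both $\delta$ and $\hd$ are at least $\rho_0$, and $z\mapsto(z^r+E)^{1/r}-z$ is nonincreasing for every $E\ge0$. So, by Minkowski's inequality,
\begin{equation}\label{eq:first}
|\hd-\delta|\le\bigl\{(1-\epsilon)\rho_0^r+\epsilon(\rho_0+w)^r\bigr\}^{1/r}-\rho_0\le\epsilon^{1/r}w .
\end{equation}
This proves the lemma for $\mathcal S(a,b)$.

Now let $P\in\mathcal C(a,b)$, and put $\phi=\frac12\{w/(4h)\}^b\le1/4$. If $\phi\le2\epsilon$, then $w\le16h\epsilon^{1/b}$, and \eqref{eq:first} gives the result.

Suppose that $\phi>2\epsilon$. Since $S$ is connected, some $y\in S$ has $\|y-x\|=\rho_0+3w/4$. The ball $B^\circ(y,w/4)$ has mass at least $a(w/4)^b=2\phi m$. It is disjoint from $B(x,\rho_0+w/2)$, and both balls lie in $B^\circ(x,\rho_1)$, whose mass is at most $m(1+2\epsilon)$. Hence $G(\rho_0+w/2)\le m(1-\phi)$. By \eqref{eq:below}, $\delta\ge\phi^{1/r}\rho_1/2$. Using \eqref{eq:power} and $w\le8h\phi^{1/b}$, we obtain
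\begin{equation}\label{eq:second}
|\hd-\delta|\le\frac{|\hd^{\,r}-\delta^r|}{\delta^{r-1}}\le r\epsilon w\Bigl(\frac{\rho_1}{\delta}\Bigr)^{r-1}
\le r2^{r+2}\,h\,\epsilon\,\phi^{1/r+1/b-1}.
\end{equation}
Since $\epsilon\le\phi\le1$, this is at most $r2^{r+2}h\epsilon^\theta$.
\end{proof}

\begin{theorem}[Upper Bound]\label{thm:upper}
Let $\mathcal P$ be $\mathcal S(a,b)$ or $\mathcal C(a,b)$, and let $1\le k\le n/2$. Then
$$
\sup_{P\in\mathcal P}\E\,W_\infty\bigl(D(\hd),D(\delta_P)\bigr)\le\sup_{P\in\mathcal P}\E\|\hd-\delta_P\|_\infty\le C\psi_{n,k}.
$$
\end{theorem}

\begin{proof}
The first inequality is \eqref{eq:stab}. Let $\Psi(s)=s^{\theta/2}$ for $s\le1$ and $\Psi(s)=s^{1/b}$ for $s\ge1$, so that $\psi_{n,k}=h\Psi(L/k)$. Fix $u>0$ and put $s=4C_0\{(d+1)L+u\}/k$. We claim that, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:tail}
\|\hd-\delta_P\|_\infty\le Ch\Psi(s).
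\end{equation}
If $s\le1$, this follows from Lemmas \ref{lem:lls} and \ref{lem:det} with $p=m$ and $\epsilon=\sqrt s/2$.

If $s>1$, put $p=sm$ and consider the ball $B(x,d_S(x)+(2p/a)^{1/b})$. When $2p>1$, it contains the whole sample, by \eqref{eq:range}. When $2p\le1$, it has $P$-mass at least $2p$. In that case Lemma \ref{lem:lls} with $\epsilon=1/2$ shows that, with probability at least $1-e^{-u}$, its $P_n$-mass is at least $p\ge m$ for every $x$. Either way, $\hd(x)$ and $\delta_P(x)$ both lie between $d_S(x)$ and $d_S(x)+(2s)^{1/b}h$. This proves \eqref{eq:tail}.

Since $L\ge1$, we have $\Psi(s)\le C(1+u)^{\max\{1/2,1/b\}}\Psi(L/k)$. Integrating the tail bound completes the proof.
\end{proof}

\section{Lower Bounds for the DTM and Its Diagram}

We now show that no estimator does better, even if only the diagram is wanted.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $\mathcal P=\mathcal S(a,b)$ with $b>0$ and $d\ge1$, or let $\mathcal P=\mathcal C(a,b)$ with $b\ge1$ and $d\ge2$. For all $1\le k\le n/10$,
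$$
\inf_{\widehat D}\sup_{P\in\mathcal P}\E\,W_\infty\bigl(\widehat D,D(\delta_P)\bigr)\ge c\,\psi_{n,k}
\qquad\text{and}\qquad
\inf_{\widehat f}\sup_{P\in\mathcal P}\E\|\widehat f-\delta_P\|_\infty\ge c\,\psi_{n,k},
$$
where $c>0$ depends only on $b$ and $r$.
\end{theorem}

The proof uses a row of identical cells separated by heavy atoms. Each alternative changes one cell. A diagram does not record where a feature lies, so we must check that the change cannot be hidden by matching features from different cells. We do this with the ranks in \eqref{eq:rank}.

\subsection{A Row of Cells}

After a dilation we may assume that $a=1$. Let $\bar b=\max\{b,1\}$. Given $\mu\in(0,1/10]$, put
$$
N=\bigl\lfloor(10\mu)^{-1/\bar b}\bigr\rfloor\ge1,\qquad R=\tfrac14(\mu/4)^{1/b}.
$$
Then $N\mu\le1/10$ and
\begin{equation}\label{eq:logN}
\log(N+1)\ge\max\Bigl\{\log2,\ \frac1{\bar b}\log\frac1{10\mu}\Bigr\}\ge c\log\frac e\mu .
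\end{equation}
We identify $\R$ with the first coordinate axis. The {\em walls} are the points $z_i=2iR$ for $0\le i\le N$. The {\em centers} are the points $y_i=(2i-1)R$ for $1\le i\le N$.

\begin{lemma}[Standardness]\label{lem:std}
Let $P$ be supported within distance $R$ of the axis, with first coordinate in $[0,2NR]$. Suppose that each wall has mass at least $1/(7N)$, and that $P(B(x,t))\ge t^b$ for all $x\in S$ and $t\le2R$. Then $P\in\mathcal S(1,b)$.
\end{lemma}

\begin{proof}
The diameter of $S$ is at most $3NR$, so it suffices to consider $x\in S$ and $2R\le t\le3NR$. The ball $B(x,t)$ contains the ball of radius $t/2\ge R$ about the projection of $x$ on the axis. Hence it contains at least $\max\{1,\lfloor t/(4R)\rfloor\}\ge t/(8R)$ walls, and its mass is at least $t/(56NR)$. We need $56NR\,t^{b-1}\le1$. If $b\ge1$, the left side is at most $\frac{56}{3}(3NR)^b\le\frac{56}{120}$. If $b<1$, it is at most $28N(2R)^b\le7N\mu<1$.
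\end{proof}

For $b\ge1$, let $\lambda_i$ be the distribution on $(z_{i-1},z_i)$ with density $b|s-y_i|^{b-1}/(2R^b)$. Then $\lambda_i(B(y_i,t))=(t/R)^b$ for $t\le R$. The density is nondecreasing in $|s-y_i|$, so
\begin{equation}\label{eq:lambda}
\lambda_i([x-t,x+t])\ge(t/R)^b\qquad\text{whenever } [x-t,x+t]\subset(z_{i-1},z_i).
\end{equation}
A {\em cell measure} puts an atom of mass $\alpha_i\le\mu$ at each $y_i$, adds $\kappa_i\lambda_i$ with $\kappa_i\le\mu$, and puts the remaining mass on the walls. In the null distribution $P_0$, all cells are identical and the walls have equal masses, each at least $2/(5N)$. The alternative $P_j$ moves mass at most $\mu$ between cell $j$ and the wall $z_j$. So all walls keep mass at least $1/(7N)\ge\mu$, and the functions $g_j$ of Lemma \ref{lem:lecam} have disjoint supports.

Since $(2R)^b\le\mu/4$, Lemma \ref{lem:std} and \eqref{eq:lambda} give two criteria.
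\begin{itemize}
\item If all $\kappa_i=0$ and each $\alpha_i$ is zero or at least $\mu/2$, the measure is in $\mathcal S(1,b)$.
\item If $b\ge1$ and all $\kappa_i\ge\mu/2$, the measure is in $\mathcal C(1,b)$.
\end{itemize}
Below we write $\delta_j=\delta_{P_j}$ and $D_j=D(\delta_j)$.

\subsection{Three Families of Alternatives}

In the first two families we take $\mu=m$ and $\eta^2=\min\{1/4,\ \log(N+1)/(3k)\}$. Then $R$ is a constant multiple of $h$. By \eqref{eq:logN}, $\eta^2\ge c\min\{1,L/k\}$.

\begin{lemma}[Moving a Birth Time]\label{lem:birth}
There are $P_0,\dots,P_N\in\mathcal S(1,b)$ that satisfy the hypotheses on $g_j$ in Lemma \ref{lem:lecam} and have $W_\infty(D_0,D_j)\ge ch\eta^{1/r}$ for all $j\ge1$. For $b\ge1$, there is such a family in $\mathcal C(1,b)$ with $W_\infty(D_0,D_j)\ge ch\eta^{1/r+1/b}$.
\end{lemma}

\begin{proof}
For the first claim take $\kappa_i=0$ and $\sigma=R$. For the second take $\kappa_i=m$ and $\sigma=R(\eta/2)^{1/b}$. Under $P_0$ let $\alpha_i=m(1-\eta)$. Under $P_j$, raise $\alpha_j$ to $m$. Then
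$$
\chi_j^2\le\frac{(m\eta)^2}{m(1-\eta)}+\frac{(m\eta)^2}{m}\le3m\eta^2\le\frac{\log(N+1)}{n}.
$$
Put $t_0=R/(4\bar b)$. Under any of these distributions, an open ball of radius at most $t_0$ that contains no atom has mass at most $m/4$. By \eqref{eq:below},
\begin{equation}\label{eq:atoms}
\delta_j(x)\ge\tfrac12\min\bigl\{t_0,\ \min_i\|x-y_i\|,\ \min_i\|x-z_i\|\bigr\},\qquad 0\le j\le N .
\end{equation}
Let $\Delta=\min\{t_0/2,\ (\sigma/4)(\eta/2)^{1/r}\}$ and $\epsilon=\Delta/4$.

Consider $P_0$ first. We have $P_0(B^\circ(y_i,\sigma))\le m(1-\eta/2)$. So \eqref{eq:below} with $t=\sigma/2$ gives $\delta_0\ge\Delta$ on $B(y_i,\sigma/2)$. Together with \eqref{eq:atoms}, this shows that every point of $\{\delta_0\le\epsilon\}$ is within $2\epsilon$ of a wall. Each wall has mass at least $m$, so $\delta_0(x)\le\|x-z_i\|$. Thus
$$
\{\delta_0\le\epsilon\}\subset\bigcup_{i=0}^NB(z_i,2\epsilon)\subset\{\delta_0\le2\epsilon\},
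$$
and $\beta_0^{\delta_0}(\epsilon,2\epsilon)\le N+1$.

Now consider $P_j$. The function $\delta_j$ vanishes at the $N+1$ walls and at $y_j$. These points are separated from one another by the hyperplanes orthogonal to the axis at $y_i\pm R/2$. On these hyperplanes $\delta_j\ge\Delta>3\epsilon$, by \eqref{eq:atoms}. So $\beta_0^{\delta_j}(0,3\epsilon)\ge N+2$. By \eqref{eq:rank}, $W_\infty(D_0,D_j)\ge\epsilon\ge c\sigma\eta^{1/r}$.
\end{proof}

\begin{lemma}[Moving a Death Time]\label{lem:death}
For $b\ge1$, there are $P_0,\dots,P_N\in\mathcal C(1,b)$ that satisfy the hypotheses on $g_j$ in Lemma \ref{lem:lecam} and have $W_\infty(D_0,D_j)\ge ch\eta$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Take $\alpha_i=0$. Under $P_0$ let $\kappa_i=m$, and under $P_j$ lower $\kappa_j$ to $m(1-\eta)$. Then $\chi_j^2\le2m\eta^2$.

Let $x\in[z_{j-1},z_j]$, and let $\ell(x)$ be its distance to the nearest wall. By \eqref{eq:layer},
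\begin{equation}\label{eq:cell}
\delta(x)^r=\int_0^{\ell(x)}\Bigl(1-\frac{\kappa_j}{m}\lambda_j([x-t,x+t])\Bigr)\,d(t^r)
\end{equation}
under both $P_0$ and $P_j$. Let $x^*$ maximize $\delta_0$ over this interval, and put $H_0=\delta_0(x^*)$ and $H_1=\delta_j(x^*)$. Both are at most $R$. Evaluating \eqref{eq:cell} at $y_j$ gives $H_0^r\ge R^rb/(r+b)$. Hence $\ell(x^*)\ge H_0\ge cR$. By \eqref{eq:lambda} and \eqref{eq:cell},
$$
H_1^r-H_0^r\ge\eta\int_0^{\ell(x^*)}(t/R)^b\,d(t^r)\ge c\eta R^r .
$$
So $H_1-H_0\ge c\eta R$. Put $\epsilon=\frac12\min\{H_0,H_1-H_0\}$.

The cells of $P_0$ are identical, so $\delta_0\le H_0$ on the segment $[0,2NR]$. Moving a point straight toward its projection on this segment does not increase its distance to any point of the segment, and hence does not increase the DTM. Therefore $\{\delta_0\le H_0\}$ is path connected, and $\beta_0^{\delta_0}(\epsilon,H_0)=1$.

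For the same reason, $\delta_j\ge H_1$ on the hyperplane through $x^*$ orthogonal to the axis. This hyperplane separates the zeros $z_{j-1}$ and $z_j$ of $\delta_j$. So $\beta_0^{\delta_j}(0,H_0+\epsilon)\ge2$. By \eqref{eq:rank}, $W_\infty(D_0,D_j)\ge\epsilon\ge ch\eta$.
\end{proof}

When $k$ is very small, the difficulty is that a piece of the support may contain no data. The next construction adapts the coupon collector argument of Balakrishnan, Rinaldo, Singh and Wasserman \cite{brsw}.

\begin{lemma}[Removing a Feature]\label{lem:remove}
Let $\mathcal P$ be as in Theorem \ref{thm:lower}, with $a=1$, and let $n\ge10$. There is $c_1=c_1(b)>0$ such that the following holds when $k\le c_1\log n$. There are $P_0,\dots,P_N\in\mathcal P$ that satisfy the hypotheses on $g_j$ in Lemma \ref{lem:lecam} and have $W_\infty(D_0,D_j)\ge c(\log n/n)^{1/b}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
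Take $\mu=\log n/(20\bar bn)$. By \eqref{eq:logN} and $\log n\le\sqrt n$, we have $\log(N+1)\ge\log n/(2\bar b)\ge2n\mu$.

For $\mathcal S(1,b)$, let $P_0$ be the cell measure with $\alpha_i=\mu$ and $\kappa_i=0$. Let $P_j$ move the atom at $y_j$ to $z_j$.

For $\mathcal C(1,b)$, use the ladder formed by the sides of the $2N$ squares $[(i-1)R,iR]\times[0,R]$ in the first coordinate plane. Let $P_0$ spread mass $\mu$ uniformly on each of its $6N+1$ edges, and share the rest equally among the walls. Each wall then has mass at least $3/(20N)\ge1/(7N)$. Let $P_j$ move the mass of the rung above $y_j$ to $z_j$. All these supports are connected. For a support point $x$ and $t\le2R$, the ball $B(x,t)$ has mass at least $\mu t/(2R)\ge t^b$. So Lemma \ref{lem:std} applies.

In both cases the $g_j$ have disjoint supports and $\chi_j^2\le2\mu$. Let $S_j$ be the support of $P_j$. For $t<R/2$, the set $\{d_{S_j}\le t\}$ deformation retracts onto $S_j$. For $j\ge1$, $S_j$ has one component fewer than $S_0$ in the first case, and one independent cycle fewer in the second. Applying \eqref{eq:rank} with $\epsilon=R/8$, $s=0$ and $t=3\epsilon$ gives $W_\infty(D(d_{S_0}),D(d_{S_j}))\ge R/8$. By \eqref{eq:range} and \eqref{eq:stab},
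$$
W_\infty(D_0,D_j)\ge R/8-2h .
$$
This is at least $R/16$ when $k\le c_1\log n$, where $c_1=(80\bar b\cdot128^b)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In each of three cases we exhibit a family with $W_\infty(D_0,D_j)\ge c\psi_{n,k}$.

If $k\ge L$, then $\eta^2\ge cL/k$. For $\mathcal S(1,b)$ use Lemma \ref{lem:birth}. For $\mathcal C(1,b)$ use Lemma \ref{lem:birth} if $1/r+1/b\le1$, and Lemma \ref{lem:death} otherwise.

If $c_1\log n<k<L$, then $\eta\ge c$. Also $\psi_{n,k}\le Ch$, because $L\le2\log n$. Use Lemma \ref{lem:birth}.

If $k<L$ and $k\le c_1\log n$, use Lemma \ref{lem:remove}.

By \eqref{eq:stab}, the same family has $\|\delta_0-\delta_j\|_\infty\ge c\psi_{n,k}$. Both bounds now follow from Lemma \ref{lem:lecam}.
\end{proof}

\section{Extensions}

We record two consequences of the proofs.

\subsection{Confidence Sets}

\begin{corollary}[Size of Confidence Sets]\label{cor:conf}
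Under the conditions of Theorem \ref{thm:lower}, let $\mathcal D_n$ be a set of diagrams computed from the sample. Suppose that it contains $D(\delta_P)$ with probability at least $7/8$ for every $P\in\mathcal P$. Then, for some $P\in\mathcal P$, the bottleneck diameter of $\mathcal D_n$ is at least $c\psi_{n,k}$ with probability at least $1/4$.
\end{corollary}

\begin{proof}
Take the family in the proof of Theorem \ref{thm:lower}. Let $E$ be the event that $\mathcal D_n$ contains one of $D_1,\dots,D_N$. Then $\bar P(E)\ge7/8$, so $P_0^n(E)\ge3/8$ by Lemma \ref{lem:lecam}. With $P_0^n$-probability at least $1/4$, $E$ occurs and $\mathcal D_n$ also contains $D_0$.
\end{proof}

\subsection{Measures Without Concentration}

Suppose that $P\in\mathcal S(a,b)$ also satisfies $P(B(x,t))\le Kat^b$ for all $x$ and $t$. Then \eqref{eq:below} gives $\delta_P\ge2^{-1/r}(2K)^{-1/b}h$. Since $\delta_P\ge d_S$ as well, the ratio $\rho_1/\delta$ in the proof of Lemma \ref{lem:det} is bounded. The first two inequalities in \eqref{eq:second} do not use connectedness. So Lemma \ref{lem:det} and Theorem \ref{thm:upper} hold for such $P$ with $\theta=1$, and with constants that also depend on $K$. Thus exponents $\theta<1$ are caused by small regions of large mass.

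\section{Examples}

\begin{example}[Fixed Mass]
Let $r=2$ and fix $m\le1/10$. Over $\mathcal S(a,b)$, the minimax rate for the diagram is $n^{-1/4}$. Over $\mathcal C(a,b)$, it is $n^{-1/2}$ for $b\le2$ and $n^{-1/4-1/(2b)}$ for $b>2$. For $b=3$ this is $n^{-5/12}$.
\end{example}

\begin{example}[Vanishing Mass]
Let $r=2$, and let $k$ be of order $n^s$ with $0<s<1$. Over $\mathcal C(a,2)$, the minimax rate is $\sqrt{\log n/n}$ for every $s$. Here the loss from averaging over fewer neighbors is exactly offset by the smaller scale $h$.
\end{example}

\section{Discussion}

The empirical DTM is minimax optimal at a point for every $k$. For $k\le n/10$ it is also rate optimal in the supremum norm, and its diagram is rate optimal in the bottleneck distance. In the worst case, the diagram is as hard to estimate as the whole function.

\subsection{The Choice of the Power}

For $r=1$ we have $\theta=1$ in both classes, so the rate at fixed mass is always $n^{-1/2}$. For $r>1$, taking the $r$th root magnifies errors where the DTM is small. This is why the slower rates for $\delta_P$ are consistent with the $\sqrt n$ limit theory for $\delta_P^2$ in \cite{cflmrw}.

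\subsection{Future Work}

Theorems \ref{thm:upper} and \ref{thm:lower} determine rates but not constants. The constant in the upper bound grows with the ambient dimension, while the one in the lower bound does not, and we do not know the correct dependence. We have also not determined the uniform rates for masses above $1/10$.

\end{document}
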